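\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\title{Antiferromagnetic Models That Are Not Biclique-Maximizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weighted homomorphism counts into antiferromagnetic models, which are the Hessians of Lorentzian quadratic forms. Sah, Sawhney, Stoner, and Zhao conjectured that every such model $H$ is biclique-maximizing. In particular, $K_{d,d}$ should maximize $\hom(G,H)^{1/v(G)}$ among $d$-regular graphs $G$. Our main result disproves this conjecture, including its regular case. For every large $d$, we construct an antiferromagnetic model for which infinitely many connected $d$-regular graphs exceed the conjectured maximum by a factor of order at least $d^{1/168}$. The proof uses a symmetry reduction for the signature of a block matrix to place a critical ferromagnet inside a matrix with one positive eigenvalue. The same reduction gives an irregular counterexample with six vertices and six spins. We finish by showing that the regular case does hold up to a factor depending only on $d$.
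\end{abstract}

\section{Introduction}

Which $d$-regular graph has the most independent sets, or the most proper colorings, relative to its number of vertices? Both quantities count homomorphisms into a fixed target, and in both cases the answer is the complete bipartite graph $K_{d,d}$. For independent sets, this was proved by Kahn \cite{Kahn} for bipartite graphs and by Zhao \cite{Zhao10} in general. Galvin and Tetali \cite{GT} extended the bipartite case to all targets. Sah, Sawhney, Stoner, and Zhao \cite{SSSZ} then proved that
\begin{equation}\label{eq:intro}
\hom(G,H)^{1/v(G)}\le \hom(K_{d,d},H)^{1/(2d)}
\end{equation}
for every triangle-free $d$-regular graph $G$ and every weighted target $H$. For proper colorings, they also removed the hypothesis on triangles. The earlier history is surveyed in \cite{Zhao17}.

The targets for independent sets and for colorings each have exactly one positive eigenvalue. Such targets are called antiferromagnetic, and they are the Hessians of quadratic Lorentzian polynomials in the sense of Br\"and\'en and Huh \cite{BH}. In \cite[Conjecture 1.16]{SSSZ}, Sah, Sawhney, Stoner, and Zhao conjectured that this spectral condition suffices for \eqref{eq:intro}, and for its irregular analog, to hold for all graphs.

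Several special cases support the conjecture. It holds for all two-spin antiferromagnetic models and for complete graphs with any number of loops \cite{SSSZ}. Davies, Jenssen, Perkins, and Roberts \cite{DJPR} verified it for the Potts model on $3$-regular graphs, and Davies \cite{Davies} did so on $4$-regular graphs. Using Lorentzian polynomials, Lee, Oh, and Seo \cite{LOS} proved it for every antiferromagnetic target when $G$ is a complete graph, or more generally a bipartite graph whose vertices have been blown up into cliques. Most recently, Lee and Seo \cite{LS} proved the companion lower bound, that antiferromagnetic models are clique-minimizing. They record the upper bound as still open.

In this paper, we show that the conjecture is false, even for regular graphs and even if we allow any constant factor on the right side of \eqref{eq:intro}. Specifically, there is a constant $c>0$ such that for every $d\ge 9$ there are an antiferromagnetic model $H$ and infinitely many connected $d$-regular graphs $G$ with
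\[
\hom(G,H)^{1/v(G)}\ \ge\ c\,d^{1/168}\,\hom(K_{d,d},H)^{1/(2d)}
\]
(Theorem~\ref{thm:main}).

Our starting point is the reduction of Chin and Qin \cite{CQ} for Lorentzian symmetric polynomials. They use symmetry to split a Hessian into explicit linear eigenvalues and a small quotient matrix, and the number of variables enters the resulting inequalities only through the quotient. As a consequence, a symmetric polynomial may be Lorentzian in a few variables but not in many. In Section~\ref{sec:general}, we apply this reduction with matrices in place of scalar coefficients. We find that when there are only a few symmetric blocks, the matrix joining different blocks can have many positive eigenvalues even though the whole matrix has just one (Theorem~\ref{thm:embedding}). A properly colored graph sees only this joining matrix.

In Section~\ref{sec:regular}, we take the joining matrix to be a tensor power of the critical Ising ferromagnet and prove our main theorem. The reason that a graph with fewer than $2d$ vertices can win is already present in the examples of Sernau \cite{Sernau} (see also \cite{Zhao17}). There the target is a disjoint union of many copies of one graph, so each component of $G$ gains a large factor, and smaller components gain more per vertex. Those targets have a positive eigenvalue for each copy. In our construction, the large factor comes instead from the critical fluctuations of many very weak interactions.

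In Section~\ref{sec:small}, we give a counterexample to the irregular form of the conjecture that is small enough to check by hand. Finally, in Section~\ref{sec:upper}, we show that antiferromagnetic models do satisfy \eqref{eq:intro} up to a factor of $2^{d/2}$.

\section{Background and Notation}\label{sec:background}

All graphs are finite and simple. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $d_u$ for the degree of a vertex $u$. The identity matrix and the all ones matrix are $I$ and $J$, with a subscript when the size matters. We write $A\preceq B$ if $B-A$ is positive semidefinite.

\subsection{Antiferromagnetic Models}

A \emph{model} is a symmetric matrix $H\in\RR_{\ge0}^{\Omega\times\Omega}$ indexed by a finite set $\Omega$ of \emph{spins}, together with vertex weights $\lambda\in\RR_{>0}^\Omega$. We define
\[
\hom(G,H)=\sum_{\sigma:V(G)\to\Omega}\ \prod_{u\in V(G)}\lambda(\sigma_u)\prod_{uv\in E(G)}H(\sigma_u,\sigma_v).
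\]
All vertex weights equal $1$ unless we say otherwise.

\begin{definition}[\cite{GSV,SSSZ}]
A model $H$ is \emph{antiferromagnetic} if it has at most one positive eigenvalue, counted with multiplicity. It is \emph{ferromagnetic} if it is positive semidefinite.
\end{definition}

Thus $H$ is antiferromagnetic exactly when $x^THx$ is a Lorentzian polynomial \cite{BH}. By Sylvester's law of inertia, this property is preserved when $H(x,y)$ is replaced by $f(x)H(x,y)f(y)$ for a positive function $f$. In particular, it does not matter whether we compute the eigenvalues of the matrix $H$ or of the associated operator on $L^2(\Omega,\lambda)$.

\begin{conjecture}[{\cite[Conjecture 1.16]{SSSZ}}]\label{conj:general}
Every antiferromagnetic model $H$ is \emph{biclique-maximizing}. That is, every graph $G$ without isolated vertices satisfies
\begin{equation}\label{eq:biclique}
\hom(G,H)\le\prod_{uv\in E(G)}\hom(K_{d_u,d_v},H)^{1/(d_ud_v)}.
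\end{equation}
\end{conjecture}

For a $d$-regular graph $G$ and a nonzero model $H$, we set
\[
R(G,H):=\frac{\hom(G,H)^{1/v(G)}}{\hom(K_{d,d},H)^{1/(2d)}}.
\]
The regular case of Conjecture~\ref{conj:general} is the form studied by Lee, Oh, and Seo.

\begin{conjecture}[{\cite[Conjecture 1.5]{LOS}}]\label{conj:regular}
If $G$ is $d$-regular and $H\neq0$ is antiferromagnetic, then $R(G,H)\le1$.
\end{conjecture}

\subsection{The Critical Ising Model}

Fix $d\ge1$. For a graph $G$, let $(s_u)_{u\in V(G)}$ be independent uniform signs, and define
\[
Z_d(G):=\EE\exp\Big(\frac1d\sum_{uv\in E(G)}s_us_v\Big).
\]
We will compare this quantity with
\[
\Psi(N):=\EE\exp\Big(\frac{S_N^2}{2N}\Big),
\]
where $S_N$ is a sum of $N$ independent uniform signs. This is the partition function of the critical Curie--Weiss model. Its order of growth is classical (see, for example, Ellis and Newman \cite{EN}), and we include the short proof.

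\begin{lemma}\label{lem:cw}
There are absolute constants $a,b>0$ such that $aN^{1/4}\le\Psi(N)\le bN^{1/4}$ for all $N\ge1$.
\end{lemma}
\begin{proof}
We have $e^{S^2/(2N)}=\sqrt{N/(2\pi)}\int_\RR e^{tS-Nt^2/2}\,dt$ and $\EE e^{tS_N}=(\cosh t)^N$. Hence
\[
\Psi(N)=\sqrt{\frac N{2\pi}}\int_\RR e^{-N\varphi(t)}\,dt,\qquad\text{where }\varphi(t)=\frac{t^2}2-\log\cosh t.
\]
The function $\varphi$ is even, with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(t)=\tanh^2t$. Since $t^2/(1+t^2)\le\tanh^2t\le t^2$, integrating twice gives $\varphi(t)\le t^4/12$ for all $t$ and $\varphi(t)\ge t^4/24$ for $|t|\le1$. By convexity, $\varphi(t)\ge|t|\varphi(1)\ge|t|/24$ for $|t|\ge1$. Therefore
\[
N^{-1/4}\int_\RR e^{-y^4/12}\,dy\ \le\ \int_\RR e^{-N\varphi(t)}\,dt\ \le\ N^{-1/4}\int_\RR e^{-y^4/24}\,dy+\frac{48}N,
\]
and both bounds follow.
\end{proof}

The next lemma says that every $d$-regular graph gains a factor of order at least $d^{1/4}$, however few vertices it has, while $K_{d,d}$ gains no more than that.

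\begin{lemma}\label{lem:ising}
There is an absolute constant $C\ge1$ such that for every $d\ge1$ and every $d$-regular graph $G$,
\[
Z_d(G)\ge C^{-1}d^{1/4}\qquad\text{and}\qquad Z_d(K_{d,d})\le Cd^{1/4}.
\]
\end{lemma}
\begin{proof}
Let $N=v(G)\ge d+1$ and $S=\sum_us_u$. The signs remain exchangeable after conditioning on $S$, so for $u\ne v$ we have
\[
\EE[s_us_v\mid S]=\frac{S^2-N}{N(N-1)}.
\]
Since $G$ has $dN/2$ edges,
\[
\EE\Big[\frac1d\sum_{uv\in E(G)}s_us_v\ \Big|\ S\Big]=\frac{S^2-N}{2(N-1)}\ge\frac{S^2}{2N}-1.
\]
The conditional Jensen inequality and Lemma~\ref{lem:cw} now give $Z_d(G)\ge\Psi(N)/e\ge(a/e)d^{1/4}$.

For $K_{d,d}$, we first average over the signs on one side. Using $\cosh t\le e^{t^2/2}$, we get
\[
Z_d(K_{d,d})=\EE\big[\cosh(S_d/d)^d\big]\le\Psi(d)\le bd^{1/4}.\qedhere
\]
\end{proof}

\section{General Theory on Block Symmetric Models}\label{sec:general}

In this section, we consider models with spin set $[r]\times\Omega$ that are invariant under permuting the first coordinate. We refer to this coordinate as the \emph{type} of a spin. We first determine when such a model is antiferromagnetic. We then show that it can imitate a model that is not.

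\subsection{Signatures of Block Symmetric Matrices}

\begin{definition}
Let $r\ge2$, and let $D,K\in\RR^{\Omega\times\Omega}$ be symmetric. We define the matrix
\[
H_r(D,K):=\begin{pmatrix}
D&K&\cdots&K\\
K&D&\ddots&\vdots\\
\vdots&\ddots&\ddots&K\\
K&\cdots&K&D
\end{pmatrix}
=I_r\otimes(D-K)+J_r\otimes K,
\]
with rows and columns indexed by $[r]\times\Omega$.
\end{definition}

When $D$ and $K$ are scalars, this is a diagonal block of a Haynsworth matrix in the terminology of \cite{CQ}. The following lemma is the reduction of \cite[Section 3.3]{CQ} for such a block, with matrix entries. The matrix $D-K$ takes the place of the linear eigenvalue.

\begin{lemma}\label{lem:reduction}
Let $D$ and $K$ be symmetric matrices with nonnegative entries, with $K\neq0$. Then $H_r(D,K)$ is antiferromagnetic if and only if both of the following hold.
\begin{itemize}
\item[(L)] $D\preceq K$.
\item[(Q)] The quotient matrix $D+(r-1)K$ has at most one positive eigenvalue.
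\end{itemize}
\end{lemma}
\begin{proof}
Choose an orthogonal matrix $U$ with $U^TJ_rU=\operatorname{diag}(r,0,\dots,0)$. Conjugating $H_r(D,K)$ by $U\otimes I$ gives a block diagonal matrix with one block $D+(r-1)K$ and $r-1$ blocks $D-K$. The first block is nonzero and has nonnegative entries, so it has a positive eigenvalue. Conditions (L) and (Q) say exactly that there are no others.
\end{proof}

If we ask for the Lorentzian signature for every number of types, then $K$ must have that signature as well. This parallels the passage from symmetric polynomials to symmetric functions in \cite{CQ}.

\begin{corollary}
Let $D$ and $K$ be as in Lemma~\ref{lem:reduction}. Then $H_r(D,K)$ is antiferromagnetic for all $r\ge2$ if and only if $D\preceq K$ and $K$ is antiferromagnetic.
\end{corollary}
\begin{proof}
Having at most one positive eigenvalue is a closed condition, and $\frac1r(D+(r-1)K)\to K$ as $r\to\infty$. Together with Lemma~\ref{lem:reduction}, this proves necessity. Conversely, if $D\preceq K$, then $D+(r-1)K\preceq rK$, so (Q) holds whenever $K$ is antiferromagnetic.
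\end{proof}

For a fixed $r$, however, the matrix $K$ can be positive definite.

\begin{example}\label{ex:six}
Let
\[
D=\begin{pmatrix}0&2\\2&0\end{pmatrix}\qquad\text{and}\qquad K=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
The eigenvalues of $D-K$ are $-1$ and $-3$, and those of $D+(r-1)K$ are $3r-1$ and $r-3$. Hence $H_r(D,K)$ is antiferromagnetic exactly when $r\le3$, although $K$ is a ferromagnetic Ising model.
\end{example}

\subsection{Embedding Weak Interactions}

We now show that this phenomenon is general. Every model close enough to $J$, in a sense that does not depend on the number of spins, is the off-diagonal block of an antiferromagnetic model. Moreover, we can arrange for the diagonal block to be entrywise smaller than the off-diagonal one.

\begin{theorem}\label{thm:embedding}
Let $r\ge2$ and $0<\delta<\frac1{2r}$. Let $K=J+A-B$, where $A,B\in\RR^{\Omega\times\Omega}$ are positive semidefinite with diagonal entries at most $\delta$. Set
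\[
D=K-r(A+\delta J)\qquad\text{and}\qquad H=H_r(D,K).
\]
Then the following hold.
\begin{enumerate}
\item[(i)] $H$ is antiferromagnetic, and its entries lie in $[1-2r\delta,\,1+2\delta]$.
\item[(ii)] $\hom(G,H)\le r^{v(G)}\hom(G,K)$ for every graph $G$.
\item[(iii)] $\hom(G,H)\ge\hom(G,K)$ for every $r$-colorable graph $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
By positive semidefiniteness, all entries of $A$ and $B$ lie in $[-\delta,\delta]$. In particular, $A+\delta J$ has nonnegative entries. Since $D=(1-r\delta)J-(r-1)A-B$, we obtain
\begin{equation}\label{eq:entries}
0<1-2r\delta\le D(x,y)\le K(x,y)\le1+2\delta\qquad\text{for all }x,y\in\Omega.
\end{equation}
Next, $K-D=r(A+\delta J)$ is positive semidefinite, which is condition (L). In the quotient matrix the term $A$ cancels:
\[
D+(r-1)K=r\big((1-\delta)J-B\big)\preceq r(1-\delta)J.
\]
The right side has rank one, so (Q) holds. Lemma~\ref{lem:reduction} now gives (i).

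An assignment of spins of $H$ to $V(G)$ consists of a map $\tau:V(G)\to[r]$ and a map $\sigma:V(G)\to\Omega$. Fix $\tau$ and sum over $\sigma$. An edge $uv$ has weight $K(\sigma_u,\sigma_v)$ if $\tau_u\ne\tau_v$, and weight $D(\sigma_u,\sigma_v)$ otherwise. By \eqref{eq:entries}, the sum lies between $0$ and $\hom(G,K)$, and it equals $\hom(G,K)$ when $\tau$ is a proper coloring. Summing over the $r^{v(G)}$ choices of $\tau$ proves (ii) and (iii).
\end{proof}

\section{Applying Reductions to Regular Graphs}\label{sec:regular}

We are now ready to state the main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every $d\ge9$, there is an antiferromagnetic model $H$ with positive entries such that
\[
R(G,H)\ge c\,d^{1/168}
\]
for infinitely many connected $3$-colorable $d$-regular graphs $G$. In particular, Conjecture~\ref{conj:regular} fails for every sufficiently large $d$, and Conjecture~\ref{conj:general} is false.
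\end{theorem}

The proof has two parts. We first construct a single model that works for all $r$-colorable $d$-regular graphs with substantially fewer than $2d$ vertices. We then produce such graphs in every degree and join copies of them together.

\subsection{Dense Regular Graphs}

Theorem~\ref{thm:embedding} loses a factor of $r$ per vertex, and it only applies to weak interactions. The Ising interaction in Lemma~\ref{lem:ising} has strength $1/d$, so we have room for a number of independent copies that is linear in $d$. Together, these copies gain a power of $d$ per vertex, which outweighs the loss.

\begin{theorem}\label{thm:dense}
There is an absolute constant $c_0>0$ with the following property. Let $r\ge3$, let $\alpha>0$ satisfy $\delta:=e^\alpha-1<\frac1{2r}$, and let $d\ge1/\alpha$. Then there is an antiferromagnetic model $H$ with $r2^{\lfloor\alpha d\rfloor}$ spins and entries in $[1-2r\delta,\,1+2\delta]$ such that every $r$-colorable $d$-regular graph $G$ satisfies
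\[
R(G,H)\ \ge\ \frac{c_0}{r}\,d^{\,\frac\alpha4\left(\frac d{v(G)}-\frac12\right)}.
\]
\end{theorem}
\begin{proof}
Let $n=\lfloor\alpha d\rfloor$ and $\Omega=\{-1,1\}^n$, and define
\[
K(x,y)=\exp\big(\langle x,y\rangle/d\big)\qquad\text{for }x,y\in\Omega.
\]
The matrix $A=K-J$ has entries $\sum_{k\ge1}\langle x,y\rangle^k/(k!\,d^k)$, so it is positive semidefinite by the Schur product theorem. Its diagonal entries equal $e^{n/d}-1\le\delta$. We may therefore apply Theorem~\ref{thm:embedding} with $B=0$, and we let $H$ be the resulting model. Explicitly,
\[
H\big((i,x),(j,y)\big)=
\begin{cases}
e^{\langle x,y\rangle/d}&\text{if }i\ne j,\\
r(1-\delta)-(r-1)e^{\langle x,y\rangle/d}&\text{if }i=j.
\end{cases}
\]

The $n$ coordinates of a spin of $K$ do not interact with each other, so every graph $F$ satisfies
\[
\hom(F,K)=\big(2^{v(F)}Z_d(F)\big)^n.
\]
Let $G$ be $r$-colorable and $d$-regular, with $N$ vertices. By Theorem~\ref{thm:embedding} and Lemma~\ref{lem:ising},
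\begin{align*}
\hom(G,H)^{1/N}&\ge2^nZ_d(G)^{n/N}\ge2^n\big(C^{-1}d^{1/4}\big)^{n/N},\\
\hom(K_{d,d},H)^{1/(2d)}&\le r\,2^nZ_d(K_{d,d})^{n/(2d)}\le r\,2^n\big(Cd^{1/4}\big)^{n/(2d)}.
\end{align*}
Since $N>d$ and $\alpha<1/6$, we have $\frac nN+\frac n{2d}\le1$. Dividing the first estimate by the second gives
\[
R(G,H)\ge\frac1{rC}\,d^{\,\frac n4\left(\frac1N-\frac1{2d}\right)}.
\]
Finally, $|n-\alpha d|\le1$ and $\left|\frac1N-\frac1{2d}\right|\le\frac1{2d}$. Replacing $n$ by $\alpha d$ thus changes the exponent by at most $\frac1{8d}$. Since $d^{1/(8d)}\le2$, the theorem holds with $c_0=\frac1{2C}$.
\end{proof}

\subsection{Connected Graphs of Every Large Degree}

For even $d$, we can apply Theorem~\ref{thm:dense} to the complete tripartite graph $K_{d/2,d/2,d/2}$. A small modification covers all degrees.

\begin{lemma}\label{lem:graphs}
For every $d\ge9$, there is a connected $3$-colorable $d$-regular graph with at most $\frac32(d+3)$ vertices.
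\end{lemma}
\begin{proof}
Let $m$ be the smallest even integer with $2m\ge d$. Then $m\ge6$ and $0\le2m-d\le3$. Split each part $V_i$ of $K_{m,m,m}$ into halves $V_i'$ and $V_i''$, with indices taken modulo $3$. The edges between $V_i'$ and $V_{i+1}''$ form a copy of $K_{m/2,m/2}$, and the three copies partition the vertex set. Each copy decomposes into $m/2\ge3$ perfect matchings, so $K_{m,m,m}$ has three edge-disjoint perfect matchings.

Deleting $2m-d$ of them leaves a $3$-colorable $d$-regular graph on $3m\le\frac32(d+3)$ vertices. Every component has at least $d+1$ vertices and $\frac32(d+3)<2d+2$, so this graph is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=3$ and $\alpha=1/7$. Since $e^\alpha<1/(1-\alpha)=7/6$, we have $\delta<1/6$, and Theorem~\ref{thm:dense} provides a model $H$. The graph $G_1$ from Lemma~\ref{lem:graphs} satisfies
\[
\frac\alpha4\Big(\frac d{v(G_1)}-\frac12\Big)\ge\frac1{28}\Big(\frac16-\frac2{d+3}\Big)=\frac1{168}-\frac1{14(d+3)}.
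\]
As $d^{1/(14(d+3))}\le2$, it follows that $R(G_1,H)\ge\frac{c_0}6d^{1/168}$.

To obtain infinitely many graphs, choose an edge $uv$ lying on a cycle of $G_1$. For $k\ge2$, take $k$ disjoint copies of $G_1$, and replace the edges $u_jv_j$ by the edges $u_jv_{j+1}$, with indices taken modulo $k$. The resulting graph $G_k$ is connected, $3$-colorable, and $d$-regular.

The ratio of any two entries of $H$ is at least $\gamma:=(1-6\delta)/(1+2\delta)$, which is an absolute constant in $(0,1)$. We changed $k$ edges, so $\hom(G_k,H)\ge\gamma^k\hom(G_1,H)^k$. Hence
\[
R(G_k,H)\ge\gamma^{1/v(G_1)}R(G_1,H)\ge\frac{\gamma c_0}6\,d^{1/168}.\qedhere
\]
\end{proof}

\subsection{Complete Multipartite Graphs}

Lee, Oh, and Seo approach Conjecture~\ref{conj:regular} through the stronger inequality
\begin{equation}\label{eq:swap}
\hom(G,H)^2\le\hom(G\times K_2,H),
\end{equation}
where $G\times K_2$ is the bipartite double cover of $G$. They prove \eqref{eq:swap} when $G$ is complete and $H$ is antiferromagnetic \cite[Theorem 1.6]{LOS}, and also when $G$ is complete multipartite and $H=K_q$ \cite[Theorem 1.4]{LOS}. The natural common generalization of these two results is false, even for models arbitrarily close to $J$.

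\begin{corollary}
Let $r\ge3$ and $\varepsilon>0$, and let $G$ be the complete $r$-partite graph with parts of size $m$. If $m$ is sufficiently large, then there is an antiferromagnetic model $H$ with entries in $[1-\varepsilon,1+\varepsilon]$ for which both \eqref{eq:intro} and \eqref{eq:swap} fail.
\end{corollary}
\begin{proof}
Here $d=(r-1)m$, so $\frac d{v(G)}-\frac12=\frac{r-2}{2r}>0$. Fix $\alpha>0$ with $2r(e^\alpha-1)<\min(1,\varepsilon)$. For large $m$, Theorem~\ref{thm:dense} gives a model $H$ with the required entries and $R(G,H)>1$. The graph $G\times K_2$ is $d$-regular and triangle-free, so it satisfies \eqref{eq:intro} for every model by \cite[Theorem 1.9 and the remark after it]{SSSZ}. Thus
\[
\hom(G\times K_2,H)\le\hom(K_{d,d},H)^{v(G)/d}<\hom(G,H)^2.\qedhere
\]
\end{proof}

\section{A Counterexample with Small Degrees}\label{sec:small}

The examples above need a very large degree in order to overcome the factor $r^{v(G)}$ in Theorem~\ref{thm:embedding}. For irregular graphs we can avoid this factor altogether, by rescaling the model so that the degree of a vertex selects its type.

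Let $H_0=H_3(D,K)$ be the $6\times6$ matrix from Example~\ref{ex:six}, and label its spins by $\{2,3,4\}\times\{-1,1\}$. For $t>0$, define a model with vertex weights by
\[
H^{(t)}\big((i,x),(j,y)\big)=t^{2i+2j}H_0\big((i,x),(j,y)\big),\qquad\lambda(i,x)=t^{-i^2}.
\]
This is a positive rescaling of $H_0$, so it is antiferromagnetic.

\begin{theorem}\label{thm:small}
Let $G$ be the six-vertex graph obtained from a triangle by attaching one leaf to one vertex and two leaves to another. For all sufficiently large $t$, inequality \eqref{eq:biclique} fails for $G$ and $H^{(t)}$.
\end{theorem}
\begin{proof}
The triangle has degrees $2,3,4$. The bicliques on the right side of \eqref{eq:biclique} are therefore $K_{2,3}$, $K_{2,4}$, $K_{3,4}$, and the stars $K_{1,3}$ and $K_{1,4}$.

We first reduce to the model $K$. A vertex of degree $k$ and type $i$ contributes the factor $t^{2ik-i^2}=t^{k^2-(k-i)^2}$. For $k\in\{1,2,3,4\}$, the exponent is uniquely maximized over $i\in\{2,3,4\}$ at $i=\max(k,2)$. Let $\omega(k)$ be the maximum value. If $F$ is $G$ or one of the five bicliques, then $u\mapsto\max(d_u,2)$ is a proper coloring of $F$, and so
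\[
\hom(F,H^{(t)})=t^{\sum_{u\in V(F)}\omega(d_u)}\big(\hom(F,K)+o(1)\big)\qquad\text{as }t\to\infty.
\]
The biclique $K_{d_u,d_v}$ has $d_v$ vertices of degree $d_u$ and $d_u$ vertices of degree $d_v$. Hence the leading exponent of $t$ on the right side of \eqref{eq:biclique} is
\[
\sum_{uv\in E(G)}\Big(\frac{\omega(d_u)}{d_u}+\frac{\omega(d_v)}{d_v}\Big)=\sum_{u\in V(G)}\omega(d_u),
\]
which matches the left side. It thus suffices to show that \eqref{eq:biclique} fails for $G$ and $K$.

Since $K(x,y)=\frac32(1+\frac{xy}3)$, we can write $\hom(F,K)=2^{v(F)}(3/2)^{e(F)}z(F)$, where
\[
z(F)=\EE\prod_{uv\in E(F)}\Big(1+\frac{s_us_v}3\Big)
\]
for independent uniform signs $s_u$. The powers of $2$ and $3/2$ cancel between the two sides of \eqref{eq:biclique}. On expanding the product, only subgraphs with all degrees even contribute to $z(F)$. Thus $z=1$ for stars, and $z(G)=\eta$, where $\eta:=\frac{28}{27}$. For the other three bicliques, we condition on the signs on the smaller side and find
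\begin{align*}
z(K_{2,3})&=\tfrac12\big(\tfrac{10}9\big)^3+\tfrac12\big(\tfrac89\big)^3=\eta,\\
z(K_{2,4})&=\tfrac12\big(\tfrac{10}9\big)^4+\tfrac12\big(\tfrac89\big)^4=\tfrac{7048}{6561}<\tfrac{7056}{6561}=\eta^2,\\
z(K_{3,4})&=\tfrac14\big(\tfrac43\big)^4+\tfrac34\big(\tfrac89\big)^4=\tfrac{2752}{2187}<\tfrac{2754}{2187}=1+\tfrac7{27}<\eta^7.
\end{align*}
Therefore
\[
z(K_{2,3})^{1/6}\,z(K_{2,4})^{1/8}\,z(K_{3,4})^{1/12}<\eta^{\frac16+\frac28+\frac7{12}}=\eta=z(G).\qedhere
\]
\end{proof}

\section{An Upper Bound for Antiferromagnetic Models}\label{sec:upper}

For general models, $R(G,H)$ is unbounded for each fixed $d\ge2$. For example, the identity matrix satisfies $R(K_{d+1},I_q)=q^{\frac1{d+1}-\frac1{2d}}$. The Lorentzian signature does rule out this behavior. The proof combines two standard tools: the reverse Cauchy--Schwarz inequality, and the Bethe lower bound for bicliques, which is a weighted form of Sidorenko's inequality (see \cite{CRS}).

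\begin{proposition}\label{prop:upper}
If $d\ge2$, the graph $G$ is $d$-regular, and $H\ne0$ is antiferromagnetic, then $R(G,H)\le2^{d/2}$.
\end{proposition}
\begin{proof}
On $d$-regular graphs, vertex weights can be absorbed by replacing $H(x,y)$ with $\lambda(x)^{1/d}H(x,y)\lambda(y)^{1/d}$, so we may assume they equal $1$. Let $p=d/(d-1)$. Choose $w\in\RR^\Omega_{\ge0}$ to maximize $w^THw$ subject to $\sum_xw_x^p=1$, and let $\Lambda>0$ be the maximum. The first-order conditions give $(Hw)_x\le\Lambda w_x^{p-1}$, with equality when $w_x>0$. Since $Hw$ is nonnegative, equality holds for all $x$. Set $f=Hw/\sqrt\Lambda$, so that $f_x^d=\Lambda^{d/2}w_x^p$.

Because $H$ has only one positive eigenvalue and $w^THw>0$, the form $H$ is negative semidefinite on $\{z:w^THz=0\}$. Equivalently, $ff^T-H$ is positive semidefinite. Its diagonal entries are at most $f_x^2$, so its $(x,y)$ entry is at least $-f_xf_y$. Hence $H(x,y)\le2f_xf_y$, and
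\[
\hom(G,H)^{1/v(G)}\le2^{d/2}\sum_xf_x^d=2^{d/2}\Lambda^{d/2}.
\]

On the support of $w$, define $\widetilde H(x,y)=H(x,y)/(f_xf_y)$. Let $X_1,\dots,X_d,Y_1,\dots,Y_d$ be independent spins, each equal to $x$ with probability $w_x^p$. Since $w_x^p/f_x=w_x/\sqrt\Lambda$, we have $\EE\widetilde H(X_1,Y_1)=1$. Applying Jensen's inequality once on each side of $K_{d,d}$ gives
\[
\hom(K_{d,d},H)\ge\Lambda^{d^2}\,\EE\prod_{i,j}\widetilde H(X_i,Y_j)\ge\Lambda^{d^2}\big(\EE\widetilde H(X_1,Y_1)\big)^{d^2}=\Lambda^{d^2}.
\]
Thus $\hom(K_{d,d},H)^{1/(2d)}\ge\Lambda^{d/2}$, and the bound follows.
\end{proof}

\section{Conclusion and Future Directions}

We have shown that having one positive eigenvalue does not make a model biclique-maximizing, even on regular graphs. On graphs of bounded chromatic number, an antiferromagnetic model can imitate any sufficiently weak interaction, up to a constant factor per vertex. Several quantitative questions remain.

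First, our proof violates Conjecture~\ref{conj:regular} only for extremely large $d$, and it uses a number of spins that is exponential in $d$. We have not optimized either quantity. We do not know the smallest degree in which the regular case fails, or whether it holds for cubic graphs. Similarly, Conjecture~\ref{conj:general} holds for two spins \cite[Corollary 1.15]{SSSZ} and fails for six by Theorem~\ref{thm:small}, and it would be interesting to locate the threshold.

Second, let $\Gamma(d)$ be the supremum of $R(G,H)$ over $d$-regular graphs $G$ and nonzero antiferromagnetic models $H$. Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} give
\[
c\,d^{1/168}\le\Gamma(d)\le2^{d/2}\qquad\text{for }d\ge9.
\]
We suspect that $\Gamma(d)$ grows polynomially, but we have no proof.

Finally, one can look for a stronger hypothesis under which the conjecture holds. One candidate is to require every positive entrywise power of $H$ to be antiferromagnetic. This is the quadratic case of the Lorentzian polynomials that arise from M-convex functions in \cite{BH}, and it includes independent sets, proper colorings, and the antiferromagnetic Potts model. We do not know whether every model in this class is biclique-maximizing.

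\end{document}
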